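# Stokes operators as limits of commutators: a short proof via Floquet solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glutsyuk proved that, when two Fuchsian singular points merge generically into a nonresonant irregular point, commutators of fractional powers of their monodromy operators converge to the Stokes operators. We give a short proof, valid in every dimension, which uses no earlier result on confluence. Its only analytic estimate is a differential inequality for a Rayleigh quotient. We also obtain Glutsyuk's companion theorem on the divergence of integer words, and extend it from dimension two to all dimensions.

## 1. Previous results and what is new

Arnold, and independently Ramis, asked whether Stokes operators are limits of monodromy operators of confluent Fuchsian equations. For Poincaré rank one, Glutsyuk showed that they are, provided fractional powers are allowed [G2, Theorem 2.16]. This is Theorem 1 below.

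His proof has three parts.

1. The monodromy eigenbases converge to the canonical sectorial bases. This is the hard part, and it is quoted from the separate paper [G1].
2. The exponentially small entries of the transition matrix between the eigenbases are computed by comparison with the second Stokes matrix.
3. Factors of the commutator are cancelled one at a time.

Parts 2 and 3 are carried out in dimension two, with the changes for higher dimensions indicated afterwards.

There are other constructions of bases converging to the canonical ones. Lambert and Rousseau [LR] use a prenormal form and invariant manifolds of Riccati systems over parameter-dependent domains. Hurtubise, Lambert and Rousseau [HLR] use Levinson's theorem and transversal flags of solutions; see also [HR, §2]. Klimeš [K] uses unfolded Borel–Laplace transformations. These theories, like [G1], apply in situations not considered here. I know of no second proof of the commutator theorem itself in the literature.

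The proof below replaces parts 1 and 2.

* **Part 1.** We restrict the equation to a *closed* trajectory of a rotated vector field $c(t^2-\alpha^2)\partial_t$. Monodromy eigenvectors become Floquet solutions, and periodicity confines their Rayleigh quotients to short intervals. This confinement passes to the limit, where it characterizes the canonical solutions. We construct no special solutions of the perturbed equation, so we need no normal form for the family, invariant manifold, integral equation or asymptotic integration theorem.
* **Part 2.** The required bound follows in one line from the boundedness of the monodromy around both singular points. Neither the second Stokes matrix nor the triangularity of Stokes matrices is needed.

Three ideas are borrowed. Following trajectories of $(t^2-\alpha^2)\partial_t$ and trapping solutions near coordinate axes is standard in the subject; see [LR, HLR], where the trajectories end at singular points. The computation in Lemma 2 is the classical one for Dirichlet quotients [AN, FS]. Identity (9) is Glutsyuk's part 3, written in one line.

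## 2. The theorem

Consider the family

$$
\frac{dz}{dt}=\frac{A(t,\varepsilon)}{t^2-\alpha(\varepsilon)^2}\,z,
\qquad z\in\mathbb C^n,\quad n\ge2,\quad |t|\le 1,\quad \varepsilon\ge 0. \tag{1}
$$

Here $A$ is continuous in $(t,\varepsilon)$ and holomorphic in $t$, and $A(0,0)=\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ has distinct eigenvalues. The function $\alpha$ is continuous and vanishes exactly at $\varepsilon=0$. Put $\alpha_0=\alpha$, $\alpha_1=-\alpha$ and $\omega_\varepsilon=\alpha/|\alpha|$. We assume that the family is **generic**:

$$
\operatorname{Im}\frac{\lambda_j-\lambda_k}{\omega_\varepsilon}\quad\text{is bounded away from }0\qquad(j\ne k). \tag{2}
$$

**Sectors.** An open sector with vertex $0$ is *good* if, for each $j\neq k$, both it and its closure contain exactly one of the two rays $\operatorname{Re}((\lambda_j-\lambda_k)/t)=0$. The *associated sectors* $S_0,S_1$ are fixed good sectors covering a punctured neighbourhood of $0$, such that $S_\ell$ contains the half-plane $\operatorname{Re}(t/\alpha_\ell)>0$ for all small $\varepsilon>0$. The *left* component of $S_0\cap S_1$ is the one crossed in going counterclockwise from $S_0$ to $S_1$. The other is the *right* component.

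**Classical facts.** Besides continuous dependence of solutions on parameters, we use only the following two facts. The first concerns only the limit equation and is needed to define its Stokes operators.

**(F1)** *Sectorial normalization* [BJL, S]. There are constants $\beta_j$ such that, on each good sector $S$, equation (1) with $\varepsilon=0$ has a fundamental matrix $H(t)W(t)$, where

$$
W(t)=\operatorname{diag}\big(e^{-\lambda_j/t}\,t^{\beta_j}\big),\qquad H(t)\to I\ \text{ as }t\to0\text{ in }S.
$$

The matrix function $H$ is unique.

**(F2)** The counterclockwise monodromy around a simple pole with residue $R$ has the same eigenvalues as $e^{2\pi iR}$. Indeed, the monodromies along shrinking circles are conjugate to one another and tend to $e^{2\pi iR}$.

**Stokes operators.** Let $H_0,H_1$ be given by (F1) on $S_0,S_1$. Put $Z_\ell=H_\ell W$, with branches of $W$ that agree on the left component. There $Z_1=Z_0C_0$, where $C_0$ is the constant *Stokes matrix*. Since $WC_0W^{-1}=H_0^{-1}H_1\to I$ and $W$ is diagonal,

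$$
(C_0)_{jj}=1\quad\text{for all }j. \tag{3}
$$

Fix a base point $t_0$ in the left component, lying to the left of the line from $\alpha_1$ to $\alpha_0$. This means that $\operatorname{Im}(t_0/\alpha)>0$ for small $\varepsilon>0$. Identify solutions with their values at the base point. The *Stokes operator* sends the basis $Z_0$ to the basis $Z_1$, so it is

$$
\mathcal C_0=Z_1(t_0)Z_0(t_0)^{-1}=H_1(t_0)H_0(t_0)^{-1}.
$$

At the base point $-t_0$, taken in the right component, the Stokes operator is likewise $\mathcal C_1=H_0(-t_0)H_1(-t_0)^{-1}$.

**Monodromy.** For $\varepsilon>0$, let $M_\ell$ be the monodromy along the loop that goes straight from the base point towards $\alpha_\ell$, circles it once counterclockwise, and returns. Its eigenvalues are distinct for small $\varepsilon$, by (4) below. For $d>0$, the power $M_\ell^{d}$ has the same eigenlines, and its eigenvalues are arbitrarily chosen values of the $d$-th powers of those of $M_\ell$. Its inverse is denoted $M_\ell^{-d}$.

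**Theorem 1** (Glutsyuk). *Let $d_0,d_1>0$ and $d_0+d_1<1$. Then, as $\varepsilon\to0$,*

$$
\begin{aligned}
M_1^{-d_1}M_0^{d_0}M_1^{d_1}M_0^{-d_0}&\to\mathcal C_0\quad\text{at the base point }t_0,\\
M_0^{-d_0}M_1^{d_1}M_0^{d_0}M_1^{-d_1}&\to\mathcal C_1\quad\text{at the base point }-t_0.
\end{aligned}
$$

Section 5 compares these conventions with those of [G2].

## 3. Proof of Theorem 1

Exchanging the indices $0$ and $1$ and replacing $t_0$ by $-t_0$ turns one assertion into the other. We therefore prove only the first.

By compactness of the circle, it suffices to let $\varepsilon\to0$ along a sequence for which $\omega_\varepsilon$ has a limit $\omega_0$. Put

$$
c_\varepsilon=\frac{i}{\omega_\varepsilon}\quad(\varepsilon\ge0),\qquad
T=\frac{\pi}{|\alpha|}\to\infty,\qquad
\rho_j=\operatorname{Re}(c_0\lambda_j).
$$

By (2), the numbers $\rho_j$ are distinct. Fix $\delta$ with $0<2\delta<\min_{j\ne k}|\rho_j-\rho_k|$.

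The residue of (1) at $\pm\alpha$, multiplied by $2\pi i$, is $\pm Tc_\varepsilon A(\pm\alpha,\varepsilon)$. By (F2), the eigenvalues $m_{\ell j}$ of $M_\ell$ can be numbered so that

$$
|m_{0j}|=e^{T(\rho_j+o(1))},\qquad |m_{1j}|=e^{-T(\rho_j+o(1))}. \tag{4}
$$

### Step 1. A periodic Rayleigh quotient cannot cross a gap

For $z\ne0$, using the Euclidean norm, define

$$
r(z)=\frac{\sum_k\rho_k|z_k|^2}{|z|^2}.
$$

**Lemma 2.** *Let $z:\mathbb R\to\mathbb C^n\setminus\{0\}$ be a $C^1$ function such that, for a constant $m$,*

$$
|\dot z-c_0\Lambda z|\le\delta|z|,\qquad z(s+T)=m\,z(s).
$$

*Then there is an index $k$ such that $|r(z(s))-\rho_k|\le\delta$ for all $s$, and $\big|T^{-1}\log|m|-\rho_k\big|\le2\delta$.*

*Proof.* Write $r=r(z(s))$, $u=z/|z|$ and $\dot z/|z|=c_0\Lambda u+h$, so that $|h|\le\delta$. Let $y$ be the vector with entries $(\rho_k-r)u_k$. Since $\sum_k(\rho_k-r)|u_k|^2=0$,

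$$
\operatorname{Re}\langle c_0\Lambda u,y\rangle=\sum_k\rho_k(\rho_k-r)|u_k|^2=|y|^2.
$$

Differentiating the quotient gives

$$
\dot r=2\operatorname{Re}\langle c_0\Lambda u+h,\;y\rangle\ \ge\ 2|y|\,(|y|-\delta).
$$

Also $|y|\ge\min_k|\rho_k-r|$. Hence $\dot r>0$ whenever $r$ lies outside the disjoint intervals $[\rho_k-\delta,\rho_k+\delta]$. A value outside these intervals can therefore be taken at most once. As $r$ is periodic, it is never taken. By continuity, $r$ stays in a single interval, with some index $k$.

Finally, $\frac{d}{ds}\log|z|=r+\operatorname{Re}\langle h,u\rangle$ is within $2\delta$ of $\rho_k$. Integrating over one period gives the last claim. ∎

### Step 2. The eigenlines converge

**Proposition 3.** *The eigenline of $M_\ell$ with eigenvalue $m_{\ell j}$ tends to the line spanned by the $j$-th column of $Z_\ell(t_0)$.*

*Proof.* Take $\ell=0$. Fix $b\in(0,|t_0|)$ such that

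$$
\|c_\varepsilon A(t,\varepsilon)-c_0\Lambda\|\le\delta\quad\text{for }|t|\le b\text{ and all small }\varepsilon. \tag{5}
$$

*The loop.* For $\varepsilon\ge0$, let $\gamma_\varepsilon(s)$, $s\in\mathbb R$, solve

$$
\dot\gamma=c_\varepsilon(\gamma^2-\alpha^2),\qquad\gamma(0)=b\,\omega_\varepsilon.
$$

When $0<|\alpha|<b$, the function $w=(\gamma-\alpha)/(\gamma+\alpha)$ satisfies $\dot w=2i|\alpha|w$ and $0<w(0)<1$. Thus $\gamma_\varepsilon$ has period $T$, and in one period it runs once counterclockwise around the circle with diameter $[\,|\alpha|^2\omega_\varepsilon/b,\ b\omega_\varepsilon]$. This circle surrounds $\alpha$ and lies in $\{|t|\le b,\ \operatorname{Re}(t/\alpha)>0\}$. For $\varepsilon=0$ we have

$$
\gamma_0(s)=\frac{\omega_0}{b^{-1}-is}.
$$

Let $\sigma_\varepsilon$ be the path that goes from $t_0$ clockwise along $|t|=|t_0|$ to the ray through $\alpha$, and then radially to $b\omega_\varepsilon$. By the position of $t_0$, it lies in $S_0$ and turns through an angle less than $\pi$. These paths converge to a path $\sigma_0$. Both $\sigma_0$ and $\gamma_0$ lie in $S_0$, because $S_0$ also contains the limiting open half-plane $\operatorname{Re}(t/\omega_0)>0$.

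For $\varepsilon>0$, follow $\sigma_\varepsilon$, then one period of $\gamma_\varepsilon$, then $\sigma_\varepsilon$ backwards. This loop is homotopic to the loop defining $M_0$. Indeed, both wind once around $\alpha$ in the disc slit along the radius through $-\alpha$, a simply connected domain containing no other singular point.

*The estimate.* Let $v_\varepsilon$ be a unit eigenvector of $M_0$ with eigenvalue $m_{0j}$, and pass to any subsequence along which $v_\varepsilon\to v_0$. It suffices to show that $v_0$ lies on the stated line.

For $\varepsilon\geq0$, continue the solution of (1) with value $v_\varepsilon$ at $t_0$ along $\sigma_\varepsilon$ and then along $\gamma_\varepsilon$. Let $z_\varepsilon(s)$ be its value at time $s$. Then

$$
\dot z_\varepsilon=c_\varepsilon A(\gamma_\varepsilon(s),\varepsilon)\,z_\varepsilon,
$$

and $z_\varepsilon(s+T)=m_{0j}z_\varepsilon(s)$ when $\varepsilon>0$. By (5), Lemma 2 applies. By (4) and the choice of $\delta$, the index it provides is $j$ for small $\varepsilon$.

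For each fixed $s$, continuous dependence on parameters gives $z_\varepsilon(s)\to z_0(s)\ne0$. Therefore

$$
|r(z_0(s))-\rho_j|\le\delta\quad\text{for all }s\in\mathbb R. \tag{6}
$$

*The limit.* Write $v_0=Z_0(t_0)x$, so that $z_0(s)=H_0(\gamma_0(s))\,W(\gamma_0(s))\,x$. As $s\to\pm\infty$, the point $\gamma_0(s)$ tends to $0$ in $S_0$, and $-\lambda_k/\gamma_0(s)=c_0\lambda_ks+\mathrm{const}$. Hence

$$
H_0(\gamma_0(s))\to I,\qquad |W_{kk}(\gamma_0(s))|=e^{\rho_ks+O(\log|s|)}.
$$

It follows that $r(z_0(s))$ tends to $\max\{\rho_k:x_k\ne0\}$ as $s\to+\infty$, and to $\min\{\rho_k:x_k\neq0\}$ as $s\to-\infty$. By (6), both numbers equal $\rho_j$. So $x_k=0$ for $k\ne j$, as required.

For $\ell=1$, repeat the argument in $S_1$, with $\alpha,\omega_\varepsilon,c_\varepsilon,\rho_k$ replaced by their negatives and with $\sigma_\varepsilon$ turning counterclockwise. ∎

### Step 3. The commutator

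By Proposition 3, we can scale the eigenvectors so that

$$
M_\ell=X_\ell N_\ell X_\ell^{-1},\qquad N_\ell=\operatorname{diag}(m_{\ell1},\dots,m_{\ell n}),\qquad X_\ell\to Z_\ell(t_0).
$$

Then $C:=X_0^{-1}X_1\to C_0$.

The diameter $[t_0,-t_0]$ separates $\alpha_0$ from $\alpha_1$. Since $\operatorname{Im}(t_0/\alpha)>0$, the counterclockwise circle $|t|=|t_0|$ starting at $t_0$ passes first on the side of $\alpha_1$. Its monodromy is therefore $M_0M_1$. This product converges, because the circle is fixed and avoids $0$.

Thus both $C$ and $N_0CN_1=X_0^{-1}(M_0M_1)X_1$ are bounded. By (4),

$$
|C_{jk}|\le\exp\Big(-T\big(\max(\rho_j-\rho_k,\,0)+o(1)\big)\Big). \tag{7}
$$

Let $\Delta$ be a diagonal matrix with $|\Delta_{jj}|=e^{T(d\rho_j+o(1))}$, where $0<d<1$. We claim that

$$
\Delta C\Delta^{-1}\to I,\qquad\text{and hence}\qquad \Delta C^{-1}\Delta^{-1}\to I. \tag{8}
$$

The diagonal entries of $\Delta C\Delta^{-1}$ are $C_{jj}$, which tend to $1$ by (3). For $j\ne k$, put $g=\rho_j-\rho_k\ne0$. By (7), the $(j,k)$ entry has modulus at most $\exp\big(T(dg-\max(g,0)+o(1))\big)$. This tends to $0$, since $dg<\max(g,0)$. This proves (8).

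Put $U=N_0^{d_0}$ and $V=N_1^{-d_1}$. By (4), statement (8) applies to $\Delta=V,\ VU,\ U$, with $d=d_1,\ d_0+d_1,\ d_0$ respectively. As $U$ and $V$ commute, the matrix of $M_1^{-d_1}M_0^{d_0}M_1^{d_1}M_0^{-d_0}$ in the basis $X_0$ is

$$
CVC^{-1}UCV^{-1}C^{-1}U^{-1}
=C\,\big[VC^{-1}V^{-1}\big]\,\big[(VU)C(VU)^{-1}\big]\,\big[UC^{-1}U^{-1}\big]. \tag{9}
$$

Each bracket tends to $I$. The commutator therefore tends to $Z_0(t_0)C_0Z_0(t_0)^{-1}=\mathcal C_0$. This proves Theorem 1. ∎

## 4. Divergence of integer words

Proposition 3 also gives the second theorem of [G2]. Number the $\lambda_j$ so that $\operatorname{Re}(i\lambda_j/\omega_\varepsilon)$ decreases with $j$. By (2) and continuity, this order does not depend on $\varepsilon$. Let $F$ be the matrix, in the basis $Z_0(t_0)$, of the counterclockwise monodromy of the limit equation around $0$.

**Theorem 4.** *Suppose that the four corner entries of $F^k$ are nonzero for every integer $k\ne0$. Take a word in the free group on $M_0,M_1$ that is not a power of $M_0M_1$. As $\varepsilon\to0$, its value leaves every compact subset of $PGL_n(\mathbb C)$, and hence of $GL_n(\mathbb C)$.*

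*Proof.* We again work along a sequence with $\omega_\varepsilon\to\omega_0$. The elements $M_0$ and $P=M_0M_1$ are also free generators. So the word can be written as

$$
P^{k_0}M_0^{a_1}P^{k_1}\cdots M_0^{a_q}P^{k_q},
$$

where $q\ge1$ and the integers $a_1,\dots,a_q,k_1,\dots,k_{q-1}$ are nonzero.

In the convergent basis $X_0$ we have $P\to F$ and $M_0=N_0$. Let $E_{pp'}$ denote the matrix units. By (4), $(N_0/m_{01})^a\to E_{11}$ for $a>0$, and $(N_0/m_{0n})^a\to E_{nn}$ for $a<0$. A scalar multiple of the word therefore tends to

$$
F^{k_0}E_{p_1p_1}F^{k_1}\cdots E_{p_qp_q}F^{k_q}
=\Big(\prod_{\nu=1}^{q-1}(F^{k_\nu})_{p_\nu p_{\nu+1}}\Big)\,F^{k_0}E_{p_1p_q}F^{k_q},
$$

with all $p_\nu\in\{1,n\}$. By hypothesis this matrix has rank exactly one. So the projective class of the word converges to a point outside $PGL_n(\mathbb C)$. ∎

For $n=2$, the hypothesis says that no nonzero power of the monodromy sends either canonical line of $S_0$ to one of these two lines. This is contained in the typicality assumption of [G2, Definition 4.2]. That definition must be read as also forbidding a line to be sent to itself, as [G2, Remark 4.4] requires; otherwise diagonal families would be counterexamples. Thus Theorem 4 contains [G2, Theorem 4.6].

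## 5. Comparison of conventions

**Sectors.** Our associated sectors are those of [G2, Definition 2.9]. For $n=2$ and $\lambda_1-\lambda_2>0$, Definition 2.4 of [G2] also permits smaller good sectors containing the imaginary semiaxes. By (2), these can be enlarged to good sectors containing the required half-planes. By uniqueness in (F1), this only extends $H_0$ and $H_1$, and leaves the Stokes operators unchanged.

**The base point.** In the two-dimensional normalization of [G2], one has $t_0<0$ and $\operatorname{Im}\alpha_0>0$, so our condition $\operatorname{Im}(t_0/\alpha)>0$ holds automatically. In the general case it is implicit there (Definition 2.14 and Figure 3).

The condition cannot be dropped. Suppose that the left component is wide enough for $t_0$ to be moved across the ray through $\alpha_0$. This replaces $M_1$ by $M_0M_1M_0^{-1}$, and so conjugates the commutator by $M_0$. By (4) and (9), the entries of the new commutator with $\rho_j<\rho_k$, in the basis $X_0$, tend to $0$. By (7), these are the only off-diagonal positions in which $C_0$ can be nonzero. So the new commutator cannot converge to the Stokes operator unless $C_0=I$.
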